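# Deformations of Lie subalgebroids from one off-diagonal block

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Ji constructed $L_\infty$-algebras that control the deformations of a Lie subalgebroid, alone or together with the ambient Lie algebroid. We give a short, self-contained proof of his theorem, with the same brackets. Restriction of forms to a subbundle is an idempotent operator $p$. The Maurer–Cartan series sums to the block $pQ(1-p)$ of the differential $Q$. All the higher Jacobi identities follow from inserting $1=p+(1-p)$ between the two factors of a square.

## 1. The theorem

### Setting

We use Ji's tubular model [J1]. Let $N,E,F$ be vector bundles over a manifold $S$, and let $A$ be the pullback of $E\oplus F$ to the total space of $N$. Put
$$\Omega=\Gamma(\wedge A^*),\qquad B=\Gamma(\wedge E^*)\subset\Omega,\qquad W=\Gamma(N^*)\oplus\Gamma(F^*)\subset\Omega^0\oplus\Omega^1 .$$
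Locally, let $x$ be coordinates on $S$, let $y$ be linear fibre coordinates on $N$, and let $\xi,\eta$ be frames of $E^*,F^*$. Then $B$ consists of the expressions in $x,\xi$, and $W$ is the $C^\infty(S)$-span of $y,\eta$.

Let $V$ be the graded Lie algebra of derivations of $\Omega$, and let
$$\mathfrak a=\{a\in V:\ aB=0,\ aW\subset B\}.$$
Its elements have the local form $\alpha^i(x,\xi)\partial_{y^i}+\beta^j(x,\xi)\partial_{\eta^j}$. Hence $[\mathfrak a,\mathfrak a]=0$, and restriction to $W$ identifies $\mathfrak a$ with $\operatorname{Hom}_{C^\infty(S)}(W,B)$.

An element $c\in\mathfrak a_0$ is a pair $(\sigma,\phi)\in\Gamma(N)\oplus\Gamma(E^*\otimes F)$. Its graph is the subbundle
$$E_c=\{(\sigma(x);e,\phi e):x\in S,\ e\in E_x\}\subset A .$$
Restricting forms to $E_c\cong E$ gives an algebra map $r_c:\Omega\to B$. It fixes $B$ and sends $w\in W$ to $cw$. Define $P_c:V\to\mathfrak a$ by
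$$(P_cX)w=r_cX(w-cw). \tag{1}$$
The right side is $C^\infty(S)$-linear in $w$ by the Leibniz rule, since $r_c(w-cw)=0$. The map $P_0$ is Ji's projection $P$.

We use the standard dictionary, whose proof is recalled in Section 4.

* **(D1)** Lie algebroid structures on $A$ are the elements $X\in V_1$ with $X^2=0$.
* **(D2)** $E_c$ is a Lie subalgebroid for such an $X$ if and only if $X$ preserves $\ker r_c$.

A form or derivation is *entire* if each of its local coefficients is, for each fixed $x$, an everywhere convergent power series in $y$. This is Ji's condition "analytic along the fibers of $NS$".

### The brackets

A *flat $L_\infty[1]$-algebra* is a graded vector space with graded symmetric operations $m_k$ of degree one, $k\ge1$, such that
$$\sum_{\emptyset\ne I\subset\{1,\dots,n\}}\pm\, m_{n-|I|+1}\big(m_{|I|}(z_I),z_{I^c}\big)=0 \tag{2}$$
for all homogeneous $z_1,\dots,z_n$. Here $\pm$ is the Koszul sign. An element $z$ of degree zero is *Maurer–Cartan* if
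$$\mathrm{MC}(z)=\sum_{k\ge1}\tfrac1{k!}\,m_k(z,\dots,z)$$
converges to zero. Series in $\mathfrak a$ are summed pointwise on $S$.

Fix a Lie algebroid structure $Q$ on $A$ and a Lie subalgebroid $E_c$. The basic case is $c=0$, that is, $E_c=E$. Let $L=V[1]\oplus\mathfrak a$, and write $sX\in V[1]$ for the copy of $X\in V$, of degree $|X|-1$. For $k\ge1$ put
$$\begin{aligned}
m_k(a_1,\dots,a_k)&=P_c[\dots[Q,a_1],\dots,a_k],\\
m_{k+1}(sX,a_1,\dots,a_k)&=P_c[\dots[X,a_1],\dots,a_k],\\
m_1(sX)&=-s[Q,X]+P_cX,\\
m_2(sX,sY)&=(-1)^{|X|}s[X,Y].
\end{aligned} \tag{3}$$
These are graded symmetric in the $a_i$ because $\mathfrak a$ is abelian. Extend them by graded symmetry, and set all remaining components to zero.

**Theorem.**

1. *The operations (3) make $L$ a flat $L_\infty[1]$-algebra, with $\mathfrak a$ as a subalgebra.*
2. *Let $Z\in V_1$ and $a\in\mathfrak a_0$. Suppose that $Q$ and $Z$ are entire, or that $a\in\Gamma(E^*\otimes F)$. Then $\mathrm{MC}(sZ-a)$ converges. It vanishes if and only if $Q+Z$ is a Lie algebroid structure for which $E_{c+a}$ is a Lie subalgebroid.*

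The case $c=0$, $Z=0$ is Ji's main theorem [J1, Theorem 4.3]: $\mathfrak a$ is a flat $L_\infty[1]$-algebra, and for entire $Q$ the graph $E_a$ is a Lie subalgebroid exactly when $-a$ is Maurer–Cartan.

The general case is his result on simultaneous deformations [J1, Corollaries 5.1 and 5.2], with the corrections that Section 5 shows to be necessary. His Theorem 3.3, on deforming $Q$ alone, follows from (D1) and the identities $[Q,[Q,\cdot\,]]=0$ and $(Q+Z)^2=[Q,Z]+\frac12[Z,Z]$.

## 2. Earlier proofs and what is new

The shortest earlier route that I know has the following steps.

* One checks that $\ker P$ is a Lie subalgebra of $V$ [J1, Proposition 4.1].
* Voronov's first theorem [V1, Theorem 1] gives (2) on $\mathfrak a$. Its proof pairs the terms of binomial sums, separately for even and odd arity.
* Voronov's second theorem [V2, Theorem 2] gives (2) on $L$. Its proof splits into cases according to the number of arguments in $V[1]$.
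* The Maurer–Cartan series is identified geometrically. Ji compares multi-index Taylor expansions [J1, Lemma 4.2]. In the parallel coisotropic problem, Schätz and Zambon [SZ, Theorem 1.12] push forward by a translation, treat coefficients and coordinate fields separately, and multiply the resulting series. The two problems are related in [J2].
* The twisting theorem of Frégier and Zambon [FZ, Theorem 3], proved there for filtered algebras, gives the simultaneous statement.

Voronov's brackets have also been obtained through enveloping algebras [Bo] and homotopy transfer [Ba], and treated functorially in [LST].

What is new here is a proof that uses none of these results. It rests on two short computations with operators.

1. **One matrix product gives all the Jacobi identities.** Lemma 1 computes a block of $X^2$. This covers every arity, every mixture of arguments and every base point $c$ at once.
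2. **One two-term formula sums every series.** It is Lemma 2. With real coefficients it gives the Maurer–Cartan equation. With nilpotent coefficients it reduces (2) to Lemma 1.

There is also a small gain in generality. Formula (1) involves no series, so part 1 holds for every smooth $Q$ and every subalgebroid $E_c$.

Several ingredients are borrowed. The brackets (3) are Voronov's, and so is the use of a single even argument to test (2). For $p=r_0$, Lemma 1(b) is his identity of arity zero [V1]. The interpretation of the Maurer–Cartan series as a normal component along the graph is in [SZ], and the sorting of terms in (6) is in [FZ]. The main observation is that the arity-zero identity, applied to a graph with nilpotent coefficients, is already the whole system (2) on $L$.

## 3. Proof

All assertions are local on $S$, so we assume that the coordinates are global.

For part 1 we will extend scalars to a finite-dimensional graded commutative algebra $R=\mathbb R\oplus\mathfrak m$, with $\mathfrak m$ a nilpotent ideal. We tensor $\Omega,B,V,\mathfrak a,L$ on the right with $R$, use total degrees and the Koszul rule, and keep the same notation. For part 2, $R=\mathbb R$.

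### The off-diagonal block

A *graph projection* is a degree-preserving $R$-algebra map $p:\Omega\to B$ that fixes $B$ and whose kernel is the ideal generated by $(1-p)W$. We need two examples.

* The map $r_c$ is a graph projection. This is Hadamard's lemma in the coordinates $x,\xi,\,y-cy,\,\eta-c\eta$.
* Let $a\in\mathfrak a$ have degree zero and coefficients in $\mathfrak m$. Then $e^a$ is an automorphism of $\Omega$ fixing $B$, and $e^{\pm a}w=w\pm aw$. The map $p=r_ce^a$ is a graph projection, because its kernel is generated by the elements $e^{-a}(w-cw)=w-aw-cw=(1-p)w$.

Let $p$ be a graph projection and put $q=1-p$. Since $pq=0$, the Leibniz rule gives
$$pY(qw\cdot f)=(pYqw)\cdot pf\qquad(Y\in V,\ w\in W,\ f\in\Omega). \tag{4}$$
In particular $w\mapsto pXqw$ is $C^\infty(S)$-linear, so it defines an element $P_pX\in\mathfrak a$. For $p=r_c$ this is $P_cX$.

**Lemma 1.** *Let $X\in V$ have degree one, and put $b=P_pX$. Then:*

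*(a) $X$ preserves $\ker p$ if and only if $b=0$;*

*(b) $P_p(X^2)=P_p[X,b]$.*

*Proof.* First, $pXq=pb$ on all of $\Omega=B\oplus\ker p$. Both sides vanish on $B$. By (4) and $bqw=bw$, both send $qw\cdot f$ to $bw\cdot pf$.

Now $X$ preserves $\ker p$ exactly when $pXq=0$, and this gives (a). For (b), insert $1=p+q$:
$$pX^2qw=pX\,(pXqw)+(pXq)\,Xqw=pXbw+pbXqw=p(Xb+bX)qw.\qquad\square$$

### Summing the series

**Lemma 2.** *Let $Y\in V$, and let $a\in\mathfrak a$ have degree zero. Then*
$$\sum_{k\ge0}\tfrac1{k!}\,P_c(\operatorname{ad}_a^kY)=P_pY$$
*in each of the following cases:*

*(N) $a$ has coefficients in $\mathfrak m$, and $p=r_ce^a$;*

*(T) $R=\mathbb R$, either $Y$ is entire or $a\in\Gamma(E^*\otimes F)$, and $p=r_{c+a}$.*

*Proof.* In both cases
$$\sum_{k\ge0}\tfrac1{k!}\,r_ca^kf=pf\qquad\text{for } f\in Y(B+W). \tag{5}$$
In case (N) this is the definition of $p$. In case (T) it is Taylor's formula for $t\mapsto r_{c+ta}f$ at each point of $S$. Indeed, the chain rule gives $\frac{d}{dt}r_{c+ta}=r_{c+ta}\,a$. The function of $t$ is entire when $Y$ is entire, and is a polynomial when $a\in\Gamma(E^*\otimes F)$.

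Let $g=w-cw$. Then $ag=aw\in B$, so $a^2g=0$. Only two terms of the iterated commutator therefore survive on $g$:
$$(\operatorname{ad}_a^kY)\,g=a^kYg-k\,a^{k-1}Yaw .$$
Apply $r_c/k!$ and sum using (5). The result is $pY(g-aw)=pY(w-pw)=(P_pY)w$. $\square$

Let $z=sZ-a$ have degree zero and put $X=Q+Z$. Suppose that Lemma 2 applies to $Q$ and $Z$. We have $[Y,-a]=\operatorname{ad}_aY$, and $P_cQ=0$ by (D2) and Lemma 1(a). Sort the terms of $\mathrm{MC}(z)$ by the number of entries $sZ$:

* those with none sum to $P_pQ$;
* those with one sum to $-s[Q,Z]+P_pZ$;
* the only other nonzero term is $-\frac12s[Z,Z]$.

Since $Q^2=0$, we obtain
$$\mathrm{MC}(z)=-s(X^2)+P_pX. \tag{6}$$

### Proof of part 2

Use (6) in case (T). The sum vanishes exactly when $X^2=0$ and $P_{c+a}X=0$. By (D1), Lemma 1(a) and (D2), this says that $X$ is a Lie algebroid structure with Lie subalgebroid $E_{c+a}$. $\square$

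### Proof of part 1

Given homogeneous $z_1,\dots,z_n\in L$, let $R$ be the graded commutative algebra with generators $\epsilon_i$ of degree $-|z_i|$ and relations $\epsilon_i^2=0$. Formulas (3) remain valid over $R$. The shift affects a Koszul sign only in the last one, where
$$m_2(sX\epsilon,sY\delta)=(-1)^{|\epsilon|(|Y|-1)+|X|}s[X,Y]\epsilon\delta=(-1)^{|X\epsilon|}s[X\epsilon,Y\delta].$$

The element $z=\sum z_i\epsilon_i$ has degree zero. The left side of (2) is the coefficient of $\epsilon_n\cdots\epsilon_1$ in the finite sum
$$\mathcal J=\sum_{k\ge0}\tfrac1{k!}\,m_{k+1}\big(\mathrm{MC}(z),z,\dots,z\big).$$
Indeed, the factorials cancel the orderings within $I$ and $I^c$, and reordering the $\epsilon_i$ produces the Koszul sign. So it suffices to show that $\mathcal J=0$.

Write $z=sZ-a$, $X=Q+Z$ and $p=r_ce^a$. Let $U\in V$ have degree two and $b\in\mathfrak a$ degree one. Sorting by the number of entries $sZ$ and using Lemma 2(N) gives
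$$\begin{aligned}
\sum_{k\ge0}\tfrac1{k!}\,m_{k+1}(sU,z,\dots,z)&=-s[Q,U]+P_pU+s[U,Z]=-s[X,U]+P_pU,\\
\sum_{k\ge0}\tfrac1{k!}\,m_{k+1}(b,z,\dots,z)&=P_p[Q,b]+P_p[Z,b]=P_p[X,b].
\end{aligned}$$
By (6), $\mathrm{MC}(z)=sU+b$ with $U=-X^2$ and $b=P_pX$. Hence
$$\mathcal J=s[X,X^2]-P_p(X^2)+P_p[X,b].$$
The first term is zero because $X$ commutes with $X^2$. The other two cancel by Lemma 1(b). Finally, (3) shows that $\mathfrak a$ is closed under the operations. $\square$

## 4. The standard dictionary

We recall the proofs of (D1), for which see [Va], and of (D2).

**(D1).** The formulas
$$Xf(u)=\rho(u)f,\qquad X\theta(u,v)=\rho(u)\theta(v)-\rho(v)\theta(u)-\theta([u,v]),$$
for $f\in\Omega^0$ and $\theta\in\Omega^1$, identify elements $X\in V_1$ with pairs consisting of an anchor $\rho$ and a skew bracket satisfying the Leibniz rule. They give
$$X^2f(u,v)=\big([\rho u,\rho v]-\rho[u,v]\big)f.$$
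When this vanishes for all $f$, one has
$$X^2\theta(u_1,u_2,u_3)=\theta\big([[u_1,u_2],u_3]+\text{cyclic}\big).$$
The derivation $X^2$ is determined on $\Omega^0$ and $\Omega^1$. So it vanishes exactly when the Lie algebroid axioms hold.

**(D2).** Let $S'$ be the base of $E_c$. The ideal $\ker r_c$ is generated by the functions $f$ vanishing on $S'$ and the one-forms $\theta$ vanishing on $E_c$. The condition $Xf\in\ker r_c$ for all such $f$ says that $\rho(E_c)\subset TS'$.

Assume this, and let $u,v\in\Gamma(A)$ extend sections of $E_c$. By the Leibniz rule, $[u,v]|_{S'}$ does not depend on the extensions. The functions $\theta(u)$ and $\theta(v)$ vanish on $S'$, so $X\theta(u,v)=-\theta([u,v])$ there. Thus $X\theta\in\ker r_c$ for all such $\theta$ exactly when $[u,v]|_{S'}\in\Gamma(E_c)$ for all such $u,v$. These are the defining conditions of a Lie subalgebroid. $\square$

## 5. Comparison with Ji's statements

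Theorem 4.3 of [J1] has been proved exactly as stated. The corollaries in the preprint need the following adjustments.

**The sign, and analyticity of $Z$.** Corollaries 5.1 and 5.2 are printed with $+a$ in place of $-a$, and with no analyticity hypothesis on $Z$. Both must be corrected.

To see this, take $S$ a point, $N=E=\mathbb R$, $F=0$, $Q=0$ and $c=0$. Let $Z=h(y)\,\xi\partial_y$ with $h(0)=0$, and let $a=t\partial_y$. Then $Z^2=0$, and $E_a$ is a subalgebroid for $Z$ exactly when $h(t)=0$. On the other hand,
$$\mathrm{MC}(sZ-a)=\sum_k\frac{h^{(k)}(0)\,t^k}{k!}\ \xi\partial_y .$$
The choice $h=y(y-1)$ shows that the minus sign is needed. The choice $h=e^{-1/y^2}$ shows that the hypothesis on $Z$ cannot be omitted. Ji's further assumption $PZ=0$ is unnecessary.

**The twisted projection.** In place of $P_c$, Ji uses the series $P\circ e^{[\,\cdot\,,-c]}$. By Lemma 2 it equals $P_c$ on entire derivations. These are stable under brackets with $\mathfrak a$, so his twisted brackets agree with (3) on entire data.

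On other smooth derivations the series can diverge. One cannot avoid this by restricting $V$ to entire derivations, since they do not form a Lie algebra. For a bump function $g$, the smooth function
$$f(x,y)=x\int_{\mathbb R} g(y+xt)\,e^{-t^2}\,dt$$
is entire in $y$ for every $x$, but $[\partial_x,f\partial_y]$ equals $\sqrt\pi\,g(y)\partial_y$ at $x=0$. (Such functions were anticipated in [SZ, §1.1].) Formula (1) supplies the required projection on all of $V$.

**Fixed base.** For $a\in\Gamma(E^*\otimes F)$, part 2 needs no analyticity. Ji's Corollaries 4.4 and 5.3 also discard the $N$-component of the equation. That component is the anchor condition and must be kept when $N\ne0$. For example, let $A=T\mathbb R^2$ and $E=TS$ with $S$ a line. The $F$-component vanishes identically, but no graph over $S$ with $\phi\neq0$ is a subalgebroid.
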